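\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Remark}[Theorem]{\sc Remark}

\newcommand{\clq}{\mathcal{Q}}
\newcommand{\dsc}{\mathbb{D}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Beurling type quotient modules]
{On Beurling type quotient modules of $H^2(\mathbb{D}^n)$:
a short proof of the failure of essential normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be a non-constant inner function on the polydisc
$\mathbb{D}^n$, $n\ge 3$. Das, Gorai and Sarkar proved that the quotient
module
\[
\mathcal{Q}_\theta=H^2(\mathbb{D}^n)\ominus\theta H^2(\mathbb{D}^n)
\]
is not essentially normal. We give a proof of a few lines, which has no
case distinction and needs neither reproducing kernels nor a formula for
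the projection onto $\mathcal{Q}_\theta$. It tests one self-commutator on
the vectors $z_3^kg$, where $g$ is a backward shift of $\theta$. The same
test decides which of the individual compressed shifts on
$\mathcal{Q}_\theta$ are essentially normal, and it also applies to
Rudin's quotient modules of $H^2(\mathbb{D}^2)$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short and elementary proof that, in three
or more variables, no non-zero Beurling type quotient module of the Hardy
module is essentially normal. We first fix the terminology. Write
$H^2(\dsc^n)$ for the Hardy space of the open unit polydisc, and $M_{z_j}$
for multiplication by the $j$-th coordinate. A \emph{quotient module} is a
closed subspace $\clq\subseteq H^2(\dsc^n)$ that is invariant under
$M_{z_1}^*,\dots,M_{z_n}^*$. It carries the compressed shifts
\[
C_{z_j}=P_{\clq}M_{z_j}|_{\clq}\qquad(j=1,\dots,n),
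\]
where $P_\clq$ is the orthogonal projection onto $\clq$. One calls $\clq$
\emph{essentially normal} when all the commutators $[C_{z_i}^*,C_{z_j}]$,
$1\le i,j\le n$, are compact. A bounded holomorphic function $\theta$ on
$\dsc^n$ is \emph{inner} if its boundary values have modulus one almost
everywhere on $\mathbb{T}^n$. The associated \emph{Beurling type} quotient
module is
\[
\clq_\theta=H^2(\dsc^n)\ominus\theta H^2(\dsc^n).
\]

Whether $\clq_\theta$ is essentially normal depends strongly on the number
of variables.
\begin{itemize}
\item[(1)] For $n=1$ it always is.
\item[(2)] For $n=2$, Guo and Wang \cite{GW} showed that the essentially
normal cases are exactly the rational inner functions of degree at most
$(1,1)$.
\end{itemize}
For quotients by polynomial ideals we refer to \cite{WZ} and \cite{GWZ},
and for further background to the survey \cite{Y}. The remaining dimensions
were settled in \cite[Theorem 3.1]{DGS}.

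\begin{Theorem}[\textsf{Das, Gorai and Sarkar}]\label{T:DGS}
If $n\ge3$ and $\theta$ is a non-constant inner function on $\dsc^n$, then
$\clq_\theta$ is not essentially normal.
\end{Theorem}

The exclusion of constants, for which $\clq_\theta=\{0\}$, is tacit in
\cite{DGS}. The proof given there, the only earlier one known to us, has
two cases. Functions of one variable are handled by a tensor product
decomposition. When $\theta$ depends on both $z_1$ and $z_2$, the
cross-commutator $[C_{z_1},C_{z_2}^*]$ is factored through a wandering
subspace of $\theta H^2(\dsc^n)$. Its quadratic form is then computed at
the normalized Szeg\"o kernels by an orthonormal expansion, and the result
is seen to have a non-zero limit along a sequence tending to the boundary.

We work with a self-commutator instead, and choose test vectors on which
there is nothing to compute. If $\theta$ depends on $z_1$, then the
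non-zero function $M_{z_1}^*\theta$ stays in $\clq_\theta$ when it is
multiplied by monomials in the other variables. On these vectors $C_{z_2}$
acts as an ordinary shift. The variable $z_2$ thus makes the
self-commutator positive, and the variable $z_3$ provides a weakly null
sequence along which its value does not change.

The ingredients have precedents. Letting a third variable produce the
weakly null sequence is the strategy of \cite{DGS}, and the one variable
case \cite[Lemma 2.5]{DGS} already uses $[C_{z_2}^*,C_{z_2}]$. That
backward shifts of $\theta$ lie in $\clq_\theta$ is well known; versions
appear in the proofs of \cite[Theorem 3.1]{DGS} and
\cite[Proposition 5.5]{DPS}. On the bidisc, shift invariant subspaces of
$\clq_\theta$ go back to Ball, Sadosky and Vinnikov \cite{BSV}. Bickel and
Liaw \cite{BL} used them to study self-commutators, and Lemma~\ref{L:test}
below is a form of a computation in \cite[Section 2]{BL}. Our contribution
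is to notice that these facts dispose of every $\theta$ at once. No result
of the papers just cited is used in the proof.

Section 2 fixes notation and records one identity. Section 3 contains the
proof of Theorem~\ref{T:DGS}, followed by two further applications of the
identity.

\section{Preparatory results}

The space $H^2(\dsc^n)$ consists of the power series with square summable
coefficients, and the monomials form an orthonormal basis. Its norm is also
the $L^2(\mathbb{T}^n)$ norm of the boundary values \cite{R}, so
multiplication by an inner function, in particular by a monomial, is an
isometry.

For $f\in H^2(\dsc^n)$, let $f|_{z_j=0}\in H^2(\dsc^n)$ be the sum of those
terms of $f$ in which $z_j$ does not occur. Then
\begin{equation}\label{E:split}
f=f|_{z_j=0}+z_jM_{z_j}^*f,
\end{equation}
and the two summands are orthogonal. Hence $M_{z_j}^*f\neq0$ exactly when
$f$ depends on $z_j$, and $M_{z_j}^*$ commutes with multiplication by the
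other variables. Also, $z_j^kf\to0$ weakly as $k\to\infty$, because this
sequence is bounded and is eventually orthogonal to any given monomial.

\begin{Lemma}\label{L:test}
Let $\clq$ be a quotient module of $H^2(\dsc^n)$, $n\ge1$. If $u$ and
$z_ju$ both belong to $\clq$, then
\[
\big\langle[C_{z_j}^*,C_{z_j}]u,u\big\rangle=\big\|u|_{z_j=0}\big\|^2.
\]
\end{Lemma}

\begin{proof}
We have $C_{z_j}u=z_ju$ and $C_{z_j}^*u=M_{z_j}^*u$. So the left side
equals $\|u\|^2-\|M_{z_j}^*u\|^2$, which is $\|u|_{z_j=0}\|^2$ by
\eqref{E:split}.
\end{proof}

\section{Essential normality}

A non-constant function depends on at least one variable, so the following
statement contains Theorem~\ref{T:DGS}.

\begin{Theorem}\label{T:main}
Let $n\ge3$, and let $\theta$ be an inner function on $\dsc^n$ that depends
on $z_i$. Then, for every $j\ne i$, the operator $[C_{z_j}^*,C_{z_j}]$ on
$\clq_\theta$ is not compact.
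\end{Theorem}

\begin{proof}
Relabel the variables so that $i=1$ and $j=2$. Since
$M_{z_1}^*\theta\ne0$, we may take out the highest power of $z_2$ dividing
it and write
\[
M_{z_1}^*\theta=z_2^mg,\qquad m\ge0,\quad g\in H^2(\dsc^n),\quad
g|_{z_2=0}\ne0.
\]
Let $p$ be a monomial in $z_2$ and $z_3$. Then
$z_2^mpg=M_{z_1}^*(p\theta)$. As multiplication by $z_2^m$ and by $\theta$
are isometries, every $h\in H^2(\dsc^n)$ satisfies
\begin{equation}\label{E:key}
\langle pg,\theta h\rangle
=\langle M_{z_1}^*(p\theta),z_2^m\theta h\rangle
=\langle p\theta,z_1z_2^m\theta h\rangle
=\langle p,z_1z_2^mh\rangle=0,
\end{equation}
the last step because $z_1$ does not occur in $p$. Thus
$pg\in\clq_\theta$. In particular $u_k=z_3^kg$ and $z_2u_k$ lie in
$\clq_\theta$, and Lemma~\ref{L:test} gives
\[
\big\langle[C_{z_2}^*,C_{z_2}]u_k,u_k\big\rangle
=\big\|z_3^k\,(g|_{z_2=0})\big\|^2
=\big\|g|_{z_2=0}\big\|^2>0\qquad(k\ge0).
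\]
This number does not depend on $k$, while $u_k\to0$ weakly. Therefore
$[C_{z_2}^*,C_{z_2}]$ is not compact.
\end{proof}

Theorem~\ref{T:DGS} is now proved, and nothing below is needed for it. The
two proofs exhibit different non-compact operators: ours does not address
the cross-commutators treated in \cite{DGS}.

\begin{Remark}
The argument also covers a non-constant operator valued inner function
$\Theta$, that is, an isometric multiplier from
$H^2(\dsc^n)\ot\mathcal{F}$ to $H^2(\dsc^n)\ot\mathcal{E}$ for Hilbert
spaces $\mathcal{E}$ and $\mathcal{F}$. After relabelling, choose
$\eta\in\mathcal{F}$ with $M_{z_1}^*(\Theta\eta)\neq0$, and write this
function as $z_2^mg$ with $g|_{z_2=0}\neq0$. Then \eqref{E:key} becomes
$\langle pg,\Theta h\rangle=\langle p\eta,z_1z_2^mh\rangle=0$, and the rest
is unchanged.
\end{Remark}

For the two remaining applications we need test vectors in one variable.

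\begin{Lemma}\label{L:one}
Let $\psi$ be an inner function on $\dsc$ with $\dim\clq_\psi\ge2$. Then
there is a function $g$ with $g(0)\ne0$ such that $g$ and $zg$ belong to
$\clq_\psi$.
\end{Lemma}

\begin{proof}
By the assumption on the dimension, some non-zero $f\in\clq_\psi$ satisfies
$\langle zf,\psi\rangle=0$. Since $zf$ is also orthogonal to
$z\psi H^2(\dsc)$, it lies in $\clq_\psi$. Write $f=z^mg$ with $g(0)\ne0$.
Then $g=M_z^{*m}f$ and $zg=M_z^{*m}(zf)$ lie in $\clq_\psi$.
\end{proof}

\begin{Corollary}
Let $n\ge3$, let $\theta$ be a non-constant inner function on $\dsc^n$, and
let $1\le j\le n$. Then $[C_{z_j}^*,C_{z_j}]$ is compact on $\clq_\theta$
if and only if
\[
\theta=c\,\frac{z_j-a}{1-\bar az_j}
\]
for some $a\in\dsc$ and $c\in\mathbb{T}$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{T:main} we may assume that $\theta=\psi(z_j)$ for a
non-constant inner function $\psi$ on $\dsc$. Up to the order of the
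variables, $\clq_\theta=\clq_\psi\ot H^2(\dsc^{n-1})$ and
$[C_{z_j}^*,C_{z_j}]=[C_z^*,C_z]\ot I$. This operator is compact only when
it vanishes. It vanishes if $\dim\clq_\psi=1$, and by Lemmas~\ref{L:test}
and~\ref{L:one} it does not vanish if $\dim\clq_\psi\ge2$. Finally,
$\dim\clq_\psi=1$ means that $\psi$ is a Blaschke product of degree one.
\end{proof}

We turn to the bidisc. Let $\Psi=\{\psi_l\}_{l\ge0}$ be finite Blaschke
products and $\Phi=\{\varphi_l\}_{l\ge0}$ Blaschke products, such that all
the quotients $\psi_{l+1}/\psi_l$ and $\varphi_l/\varphi_{l+1}$ are
non-constant inner functions. The \emph{Rudin quotient module}
$\clq_{\Psi,\Phi}$ is the closed linear span of the subspaces
$\clq_{\psi_l}\ot\clq_{\varphi_l}$, $l\ge0$, of $H^2(\dsc^2)$. The next
result is \cite[Theorem 3.5]{DGS}.

\begin{Theorem}
No Rudin quotient module $\clq_{\Psi,\Phi}$ is essentially normal.
\end{Theorem}

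\begin{proof}
The spaces $\clq_{\psi_l}$ increase strictly with $l$ and the spaces
$\clq_{\varphi_l}$ decrease strictly. So $\dim\clq_{\psi_2}\ge2$, and
$\clq_{\varphi_2}$ contains an infinite orthonormal sequence $\{e_k\}$.
Take $g$ from Lemma~\ref{L:one} with $\psi=\psi_2$, and put
$u_k=g(z_1)e_k(z_2)$. Both $u_k$ and $z_1u_k$ lie in
$\clq_{\psi_2}\ot\clq_{\varphi_2}\subseteq\clq_{\Psi,\Phi}$, so
Lemma~\ref{L:test} yields
\[
\big\langle[C_{z_1}^*,C_{z_1}]u_k,u_k\big\rangle=|g(0)|^2>0
\]
for all $k$. Since $u_k\to0$ weakly, $[C_{z_1}^*,C_{z_1}]$ is not compact.
\end{proof}

\end{document}
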